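\documentclass{amsart}
\usepackage{amssymb,latexsym}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\length}{length}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\lann}{\mathbf{l}}

\begin{document}

\title[On Faith's conjecture]{On Faith's conjecture, radical cube zero, and existentially closed division rings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Faith conjectured that a left perfect, right self-injective ring is quasi-Frobenius. We show that the conjecture is equivalent to its special case for rings with radical cube zero. It is also equivalent to a statement about bimodules over division rings, and to the finite generation of $J/J^2$ over all right pseudo-Frobenius rings. We then prove the conjecture for new classes of semiprimary rings. For example, if the radical is countably generated as a right ideal, then it holds whenever the residue division rings are existentially closed. It also holds for local $k$-algebras whose radical has fewer than $\aleph_\omega$ generators and whose residue division ring is central and algebraic over $k$, of any dimension. The general conjecture remains open.
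\end{abstract}

\maketitle

\section{introduction}\label{sec-intro}

Let $R$ be a ring with Jacobson radical $J$. Recall that $R$ is \emph{quasi-Frobenius} if it is right artinian and right self-injective. Such a ring has the same two properties on the left. Osofsky showed in~\cite{osofsky} that the chain condition can be weakened a great deal: a left perfect ring which is self-injective on both sides is quasi-Frobenius. \emph{Faith's conjecture} asserts that self-injectivity on the right is enough. It is open even for semiprimary rings, and this is the form in which it is often stated. The survey~\cite{faith-huynh} and the book~\cite{nicholson-yousif-book} describe the history, and~\cite{peng-dai} is a recent contribution.

The positive results closest to ours are of two kinds. In the first, a layer of the ring is assumed to be small on a suitable side; see~\cite{clark-huynh, herbera-shamsuddin}. For example, Nicholson and Yousif~\cite{nicholson-yousif} obtain the conjecture when the second socle is countably generated as a \emph{left} module. In the second, $R/J$ is assumed to be small. Following work of Lawrence~\cite{lawrence} and Koike~\cite{koike}, Iovanov~\cite{iovanov} proved the semiprimary case when the simple modules are countably generated over a central subring of $R$. In the other direction, Ara, Nicholson and Yousif~\cite{any} observed that an infinite dimensional bimodule over a division ring which is isomorphic to its own dual would produce a local counterexample with $J^3=0$.

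Our first result says that nothing is lost by searching only among rings of this shape, provided that one allows a finite cycle of bimodules in place of a single one. We call such a cycle a \emph{periodic system}; see Definition~\ref{def-system}.

\begin{theorem}\label{them-1}
The following statements are equivalent.
\begin{enumerate}
\item Every left perfect, right self-injective ring is quasi-Frobenius.
\item Every semiprimary, right self-injective ring with $J^3=0$ is quasi-Frobenius.
\item In every periodic system, all of the bimodules are finite dimensional.
\item Over every right pseudo-Frobenius ring, $J/J^2$ is finitely generated as a right module.
\end{enumerate}
\end{theorem}

We do not decide whether these statements are true. What we can do is to exclude periodic systems over certain large division rings. By the \emph{residue division rings} of a semiperfect ring $R$ we mean the endomorphism rings of its simple right modules. A natural way to try to build a counterexample would be to keep adjoining solutions of equations to such a division ring until it becomes existentially closed. The next result shows that this cannot work in the countably generated case. Note that countable generation is assumed here on the \emph{right}.

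\begin{theorem}\label{them-2}
Let $R$ be a semiprimary, right self-injective ring whose radical is countably generated as a right ideal. Then $R$ is quasi-Frobenius in each of the following cases.
\begin{enumerate}
\item $R$ is an algebra over a field $k$, and any two residue division rings $D,D'$, equal or not, have center $k$ and are such that $D\otimes_k D'^{\op}$ fails the ascending chain condition on left annihilators.
\item $R$ is an algebra over a field $k$, and there is an infinite algebraic extension $K/k$ such that each residue division ring has center $k$ and contains a $k$-isomorphic copy of $K$.
\item Each residue division ring is existentially closed.
\end{enumerate}
\end{theorem}

For algebraic division rings we can allow more generators. In contrast to~\cite{iovanov}, there is no bound on the dimension of $R/J$ in the following theorem. Nor is $R/J$ assumed to be locally finite dimensional.

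\begin{theorem}\label{them-3}
Let $R$ be a local, semiprimary, right self-injective algebra over a field $k$. Suppose that $R/J$ has center $k$ and is algebraic over $k$. If the length of the right module $J/J^2$ is not a singular cardinal, then $R$ is quasi-Frobenius. In particular, this is so when $J$ is generated as a right ideal by fewer than $\aleph_\omega$ elements.
\end{theorem}

Let us indicate how the proofs go. The pairing between $J/J^2$ and the second socle is classical, and so is the use of the Erd\H{o}s--Kaplansky theorem in this subject; see~\cite{osofsky, nicholson-yousif, iovanov}. We apply that theorem to chains of sub-bimodules. It follows that $J/J^2$ has finite length as a bimodule and that its composition factors return to themselves after finitely many duals. This gives Theorem~\ref{them-1}. For Theorem~\ref{them-2}, observe that the dual of a bimodule is a direct product on its left side and a direct sum on its right side. We compare the two structures by a diagonal argument of the kind introduced by Chase~\cite{chase} and applied to chain conditions by Zimmermann~\cite{zimmermann}. Unlike in their setting, the two decompositions are over different rings, and the operators we use respect neither of them. They do, however, preserve convergence for the first and finite dimensionality for the second, and this turns out to be enough.

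Section~\ref{sec-prelim} fixes the notation. Sections~\ref{sec-systems} and~\ref{sec-cube} contain the reduction to radical cube zero. The diagonal argument is given in Section~\ref{sec-annihilators}, and Theorems~\ref{them-2} and~\ref{them-3} are deduced from it in Section~\ref{sec-applications}.

\section{preliminaries}\label{sec-prelim}

All rings have an identity. We write $\lann(X)$ for the left annihilator of a subset $X$ of a ring, and $|X|$ for the cardinality of $X$. Countable includes finite.

\subsection{Bimodules over division rings}\label{subsec-bimodules}
Let $E$ and $F$ be division rings and let $U$ be an $(E,F)$-bimodule. Dimensions, bases and subspaces always refer to the \emph{right} vector space structure, unless we say otherwise. The dual of $U$ is the $(F,E)$-bimodule
$$U^*=\Hom_F(U,F),\qquad (fye)(u)=f\,y(eu).$$
Thus $U^{**}=\Hom_E(U^*,E)$. We stress that there is no natural map from $U$ to $U^{**}$, since both duals are taken on the right. For a subspace $W\subseteq U$ we put $W^\perp=\{y\in U^* \mid y(W)=0\}$. This is a left $F$-subspace of $U^*$. We always have
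\begin{equation}\label{eq-size}
|U^*|=|F|^{\dim U}\geq |U|.
\end{equation}
We will use the Erd\H{o}s--Kaplansky theorem in the following form, due to Jacobson~\cite[Chapter~IX, \S5]{jacobson}: if $E$ is a division ring and $I$ is an infinite set, then the vector space $E^I$ has dimension $|E|^{|I|}$.

When $E$ and $F$ are algebras over a field $k$, we say that $U$ is a bimodule \emph{over $k$} if the two actions of $k$ agree. Recall that $F\otimes_kE^{\op}$ is a simple ring whenever $F$ has center $k$.

\subsection{Pseudo-Frobenius rings}\label{subsec-PF}
A ring $R$ is \emph{right pseudo-Frobenius} if it is semiperfect and right self-injective with essential right socle. Every left perfect, right self-injective ring has this property. We refer to~\cite{nicholson-yousif-book} for background. Passing to the basic ring preserves the properties of being right pseudo-Frobenius, semiprimary or quasi-Frobenius. It preserves the residue division rings and any algebra structure. It also preserves finiteness of the right length of $J/J^2$, and the length itself when this is infinite. So we may always assume that $R$ is basic.

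Let $R$ be a basic right pseudo-Frobenius ring. Write $1=\varepsilon_1+\dots+\varepsilon_m$ with orthogonal primitive idempotents, and put $\Lambda=R/J$. Then $\Lambda$ is the product of the residue division rings $\varepsilon_i\Lambda$. Let $S=\lann(J)$ be the right socle. The modules $\varepsilon_iR$ are pairwise non-isomorphic indecomposable injectives, so their socles $\varepsilon_iS$ are pairwise non-isomorphic simple modules. Hence there is a permutation $\nu$ with $\varepsilon_iS=S\varepsilon_{\nu(i)}$. Since $R_R$ is the injective hull of $S$, the restriction map $R=\End(R_R)\to\End(S_R)$ is onto and has kernel $J$. Therefore
$$\lann(S)=J,\qquad JS=SJ=0,$$
and each $\varepsilon_iS$ is one dimensional on both sides.

For a $\Lambda$-bimodule $X$ we set $X^\dagger=\Hom(X_\Lambda,S_\Lambda)$. This defines an exact and faithful contravariant functor on $\Lambda$-bimodules. If $X=\varepsilon_iX\varepsilon_j$, then
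\begin{equation}\label{eq-shift}
X^\dagger=\varepsilon_{\nu^{-1}(j)}\,X^\dagger\,\varepsilon_i .
\end{equation}
The choice of a nonzero element of $S\varepsilon_j$ gives an isomorphism $\varepsilon_{\nu^{-1}(j)}\Lambda\cong\varepsilon_j\Lambda$, and along this isomorphism it identifies $X^\dagger$ with $X^*$.

Finally, we need~\cite[Lemma~11]{osofsky}: a left perfect ring is right artinian as soon as $J/J^2$ is finitely generated as a right module.

\subsection{Existentially closed division rings}\label{subsec-ec}
A division ring $D$ is \emph{existentially closed} if every finite system of noncommutative polynomial equations with coefficients in $D$ which has a solution in some division ring containing $D$ already has one in $D$. Every division ring embeds in an existentially closed one. We will use Cohn's amalgamation theorem: the ring coproduct of two division rings over a common division subring embeds in a division ring. See~\cite[Chapters~5 and~6]{cohn} for both facts.

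\section{Periodic systems of bimodules}\label{sec-systems}

In this section we attach to any right pseudo-Frobenius ring a finite number of periodic sequences of simple bimodules. For $r=1$, the following definition gives the self-dual bimodules considered in~\cite{any}.

\begin{definition}\label{def-system}
Let $r\geq1$. A \textbf{periodic system} consists of the following data for each $n\in\Z/r\Z$:
\begin{enumerate}
\item A division ring $D_n$ and an isomorphism $\theta_n\colon D_{n+2}\to D_n$.
\item A nonzero $(D_{n+1},D_n)$-bimodule $V_n$.
\item An isomorphism $V_{n+1}\cong V_n^*$ of $(D_{n+2},D_{n+1})$-bimodules, where $D_{n+2}$ acts on $V_n^*$ through $\theta_n$.
\end{enumerate}
We call the system \textbf{simple} if each $V_n$ is a simple bimodule. It is a system \textbf{over $k$} if the $D_n$ are algebras over the field $k$, the $\theta_n$ are $k$-linear, and the $V_n$ are bimodules over $k$.
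\end{definition}

The starting point is that a long chain of sub-bimodules makes the second dual too large.

\begin{lemma}\label{lemma-noetherian}
Let $U$ be an $(E,F)$-bimodule with $|U^{**}|=|U^*|$. Then $U$ satisfies the ascending chain condition on sub-bimodules.
\end{lemma}

\begin{proof}
Suppose $U_1\subsetneq U_2\subsetneq\cdots$ are sub-bimodules. Restriction is a surjection from $U^*$ onto $(\bigcup_nU_n)^*=\varprojlim U_n^*$. The maps in this tower are right $E$-linear, surjective, and not injective. Since they split, the inverse limit contains a copy of the right vector space $E^{\mathbb N}$. By the Erd\H{o}s--Kaplansky theorem, $\lambda=\dim U^*$ is at least $|E|^{\aleph_0}$. So $\lambda$ is infinite and $\lambda\geq|E|$, which gives $|U^*|=\lambda$. But then $|U^{**}|=|E|^\lambda>|U^*|$.
\end{proof}

\begin{proposition}\label{prop-reflexive}
Let $R$ be a basic right pseudo-Frobenius ring and put $V=J/J^2$.
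\begin{enumerate}
\item $V^\dagger\cong\lann(J^2)/S$ and $V^{\dagger\dagger}\cong V$.
\item The bimodule $V\oplus V^\dagger$ has finite length, and the functor $\dagger$ permutes the isomorphism classes of its composition factors.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $I'\subseteq I$ be ideals with $JI+IJ\subseteq I'$. If $x\in\lann(I')$ then $xIJ=0$, so left multiplication by $x$ induces a map $I/I'\to S$. By self-injectivity, every homomorphism $I/I'\to S$ of right modules arises in this way. So we have an isomorphism of bimodules
$$\lann(I')/\lann(I)\cong(I/I')^\dagger .$$
Taking $I=J$ and $I'=J^2$ gives $V^\dagger\cong\lann(J^2)/S$. In particular, $J$ kills $\lann(J^2)/S$ on both sides. We may therefore take $I=\lann(J^2)$ and $I'=S$, and we get $V^{\dagger\dagger}\cong J/\lann(\lann(J^2))$. Since $J^2\,\lann(J^2)\subseteq JS=0$, we obtain an epimorphism of bimodules
\begin{equation}\label{eq-epi}
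V\longrightarrow V^{\dagger\dagger}.
\end{equation}

Next we compare cardinalities. Put $V_{ij}=\varepsilon_iV\varepsilon_j$, and write $i'=\nu^{-1}(i)$ and $j'=\nu^{-1}(j)$. By~\eqref{eq-shift} and~\eqref{eq-epi}, the bimodule $V_{ij}^{\dagger\dagger}$ is a quotient of $V_{i'j'}$. So~\eqref{eq-size} yields
$$|V_{ij}|\leq|V_{ij}^\dagger|\leq|V_{ij}^{\dagger\dagger}|\leq|V_{i'j'}| .$$
The permutation $\nu$ has finite order, so these are all equalities. Moreover, $V_{ij}^{\dagger\dagger\dagger}$ embeds in $V_{i'j'}^\dagger$, and hence it too has cardinality $|V_{ij}|$. Thus Lemma~\ref{lemma-noetherian} applies to each $V_{ij}$ and to each $V_{ij}^\dagger$. It follows that $V$ and $V^\dagger$ are noetherian bimodules, and then so is $V^{\dagger\dagger}$ by~\eqref{eq-epi}.

A strictly descending chain of sub-bimodules $Y_n\subseteq X$ gives a strictly ascending chain $(X/Y_n)^\dagger\subseteq X^\dagger$. So $V$ and $V^\dagger$ are also artinian, and they have finite length. Since $\dagger$ is exact and faithful, the bimodule lengths satisfy
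$$\length V\leq\length V^\dagger\leq\length V^{\dagger\dagger}\leq\length V .$$
Equality holds throughout. Therefore~\eqref{eq-epi} is an isomorphism, and $\dagger$ takes each composition factor of $Y=V\oplus V^\dagger$ to a simple bimodule. These simple bimodules are exactly the composition factors of $Y^\dagger\cong Y$. So $\dagger$ maps the finite set of isomorphism classes of composition factors onto itself, and it is a permutation.
\end{proof}

\begin{corollary}\label{cor-system}
Let $R$ be a basic right pseudo-Frobenius ring. Every composition factor of the bimodule $J/J^2$ is a term of a simple periodic system in which the $D_n$ are residue division rings of $R$ and the $V_n$ are subquotients of $R$. If $R$ is a $k$-algebra, this is a system over $k$.
\end{corollary}

\begin{proof}
Let $V_0$ be the given factor and put $V_{n+1}=V_n^\dagger$. By Proposition~\ref{prop-reflexive}, each $V_n$ is a composition factor of $J/J^2$ or of $\lann(J^2)/S$, and $V_r\cong V_0$ for some $r\geq1$. By~\eqref{eq-shift} there are indices $i_n$, periodic modulo $r$, with $V_n=\varepsilon_{i_{n+1}}V_n\varepsilon_{i_n}$ and $i_{n+2}=\nu^{-1}(i_n)$. Put $D_n=\varepsilon_{i_n}\Lambda$. The isomorphisms $\theta_n$ and $V_{n+1}\cong V_n^*$ are the ones described in Section~\ref{subsec-PF}. They are $k$-linear when $R$ is a $k$-algebra.
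\end{proof}

\section{Applications to rings with radical cube zero}\label{sec-cube}

We now go from periodic systems back to rings. The construction is the cyclic version of the local one in~\cite{any}.

\begin{proposition}\label{prop-ring}
For any periodic system there is a graded, semiprimary, right self-injective ring $A=A_0\oplus A_1\oplus A_2$ with radical $A_1\oplus A_2$, such that $A_0=\prod_nD_n$ and $A_1=\bigoplus_nV_n$.
\end{proposition}

\begin{proof}
Let $P_n$ be $D_n$, regarded as a $(D_{n+2},D_n)$-bimodule through $\theta_n$, and put $A_2=\bigoplus_nP_n$. Then $A_1$ and $A_2$ are $A_0$-bimodules. Define the product $V_{n+1}\times V_n\to P_n$ to be evaluation, using $V_{n+1}\cong V_n^*$. Let all other products of elements of positive degree be zero. Evaluation induces a map of bimodules $A_1\otimes_{A_0}A_1\to A_2$, so $A$ is a graded ring. The ideal $A_1\oplus A_2$ has cube zero and the quotient $A_0$ is semisimple.

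Let $\pi\colon A\to A_2$ be the projection, and consider
$$\Phi\colon A\longrightarrow\Hom(A_{A_0},(A_2)_{A_0}),\qquad \Phi(a)(b)=\pi(ab).$$
This is a map of right $A$-modules, where $(\phi a)(b)=\phi(ab)$ on the right hand side. It carries $A_d$ into $\Hom_{A_0}(A_{2-d},A_2)$, and we check that it does so bijectively. For $d=0$ this holds because $\End((P_n)_{D_n})\cong D_{n+2}$. For $d=1$ it holds because $\Hom_{D_n}(V_n,P_n)\cong V_{n+1}$. For $d=2$ it is clear. So $A_A$ is coinduced from a module over the semisimple ring $A_0$, and hence it is injective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{them-1}]
Clearly (1) implies (2). Assume (2), and let a periodic system be given. The ring $A$ of Proposition~\ref{prop-ring} is then right artinian, so each $V_n$ is finite dimensional. This is (3).

Assume (3), and let $R$ be right pseudo-Frobenius and, without loss of generality, basic. By Proposition~\ref{prop-reflexive} the bimodule $J/J^2$ has finite length, and by Corollary~\ref{cor-system} each of its composition factors is finite dimensional. This gives (4).

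Finally, assume (4). A left perfect, right self-injective ring is right pseudo-Frobenius. So $J/J^2$ is finitely generated on the right, and the ring is right artinian by Osofsky's lemma from Section~\ref{subsec-PF}. This proves (1).
\end{proof}

\section{A chain condition on annihilators}\label{sec-annihilators}

The goal of this section is Theorem~\ref{them-systems}. We first note that a ring $\Sigma$ fails the ascending chain condition on left annihilators if and only if it has elements $s_j,t_j$, for $j\geq1$, with
\begin{equation}\label{eq-triangular}
s_jt_j\neq0\ \text{ for all } j,\qquad s_it_j=0\ \text{ for all } i<j .
\end{equation}
Indeed, given left annihilators $L_1\subsetneq L_2\subsetneq\cdots$, choose $s_j\in L_{j+1}\setminus L_j$, and then choose $t_j$ with $L_jt_j=0$ and $s_jt_j\neq0$. Conversely, \eqref{eq-triangular} makes the chain $\lann(\{t_j,t_{j+1},\dots\})$ strictly ascending.

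Let $U$ be an $(E,F)$-bimodule over $k$. The ring $\Sigma=F\otimes_kE^{\op}$ acts on $U^*$ by $(f\otimes e)y=fye$. We give $U^*$ the topology of pointwise convergence. The subgroups $W^\perp$ with $W$ finite dimensional form a basis of neighborhoods of zero, and we call them the \emph{basic subgroups}. We call a subset of $U^*$ \emph{bounded} if it lies in a finite dimensional right $E$-subspace. Finite sums of bounded sets are bounded.

Each $s=\sum_lf_l\otimes e_l$ in $\Sigma$ respects both structures. It is continuous, because it maps $(\sum_le_lW)^\perp$ into $W^\perp$. It takes bounded sets to bounded sets, because it maps a subspace $H$ into the subspace $\sum_lf_lH$.

\begin{lemma}\label{lemma-chase}
Let $U$ be an $(E,F)$-bimodule over $k$ such that $U$ and $U^*$ have countable dimension. Suppose that $\Sigma=F\otimes_kE^{\op}$ is simple and fails the ascending chain condition on left annihilators. Then some basic subgroup of $U^*$ is bounded.
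\end{lemma}

\begin{proof}
Let $\mathfrak a$ be the set of all $s\in\Sigma$ such that $sO$ is bounded for some basic subgroup $O$. By the remarks above, $\mathfrak a$ is a two-sided ideal. We must show $1\in\mathfrak a$. Suppose not, so that $\mathfrak a=0$ by simplicity.

Write $U=\bigcup_jW_j$ and $U^*=\bigcup_jH_j$ as increasing unions of finite dimensional subspaces, and take $s_j,t_j$ as in~\eqref{eq-triangular}. We choose elements $z_1,z_2,\dots$ of $U^*$ by induction. Given $z_1,\dots,z_{j-1}$, use continuity to find a basic subgroup $O_j$ with $t_jO_j\subseteq W_j^\perp$. As $s_jt_j\notin\mathfrak a$, the set $s_jt_jO_j$ is unbounded. On the other hand, the set $s_jH_j-s_j(z_1+\dots+z_{j-1})$ is bounded. So there is $z_j\in t_jO_j$ with
$$s_j(z_1+\dots+z_j)\notin s_jH_j .$$

Since $z_j\in W_j^\perp$, the series $\sum_jz_j$ converges to some $y\in U^*$. For $l>j$ we have $s_jz_l\in s_jt_lU^*=0$. By continuity, $s_jy=s_j(z_1+\dots+z_j)$. Hence $y\notin H_j$ for every $j$, which is absurd.
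\end{proof}

The conclusion of Lemma~\ref{lemma-chase} is not yet a contradiction, since it holds trivially when $U^*$ is finite dimensional. To deal with that case we apply the lemma a second time, to a tensor product of two consecutive terms of the system.

\begin{theorem}\label{them-systems}
Let $(D_n,V_n)$ be a simple periodic system over $k$ in which each $V_n$ has countable dimension. Suppose that, for all $m$ and $n$, the ring $D_m\otimes_kD_n^{\op}$ is simple and fails the ascending chain condition on left annihilators. Then each $V_n$ is finite dimensional.
\end{theorem}

\begin{proof}
Suppose $U=V_n$ is infinite dimensional, and put $E=D_{n+1}$ and $F=D_n$. Then $M=U^*\cong V_{n+1}$ is a simple $(F,E)$-bimodule of countable dimension. Using $\theta_{n-1}$, we regard $N=V_{n-1}$ as an $(F,E)$-bimodule, and we identify $U$ with $\Hom_E(N,E)$.

Step one: $M$ is finite dimensional. By Lemma~\ref{lemma-chase} there is a finite dimensional $W\subseteq U$ with $W^\perp$ bounded. Now $W^\perp$ is a left $F$-subspace of $M$, and it is nonzero because $W\neq U$. So its right span is a nonzero, finite dimensional sub-bimodule of $M$. By simplicity it equals $M$.

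Step two: We reach a contradiction. Consider the $(F,F)$-bimodule $U'=N\otimes_EU$, which has countable dimension. Since $M$ is finite dimensional over $E$, there are isomorphisms of $(F,F)$-bimodules
$$U'^*\cong\Hom_E(N,M)\cong M\otimes_E\Hom_E(N,E)=M\otimes_EU .$$
Explicitly, the element $y\otimes u$ of $M\otimes_EU$ corresponds to the functional
$$x\otimes v\longmapsto y\bigl(u(x)\,v\bigr)\qquad(x\in N,\ v\in U).$$
In particular $U'^*$ has countable dimension. By Lemma~\ref{lemma-chase}, applied now with $\Sigma=F\otimes_kF^{\op}$, there is a finite dimensional $W'\subseteq U'$ such that $W'^\perp$ lies in a subspace of some finite dimension $d$.

Choose $x_1,\dots,x_q\in N$ and $v_1,\dots,v_q\in U$ so that $W'$ lies in the span of the $x_a\otimes v_a$. Choose linearly independent $u_0,\dots,u_d\in U$. The finitely many vectors $u_i(x_a)v_a$ do not span $U$, so they are all killed by some nonzero $y\in M$. Then each $y\otimes u_i$ lies in $W'^\perp$. But $u\mapsto y\otimes u$ is an injective, right $F$-linear map, because the tensor product is taken over a division ring. So $W'^\perp$ contains $d+1$ linearly independent vectors, a contradiction.
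\end{proof}

\section{Applications to existentially closed and algebraic division rings}\label{sec-applications}

It remains to produce infinite chains of annihilators. Any infinite algebraic extension will do this, whether or not it is separable.

\begin{lemma}\label{lemma-tower}
Let $D$ and $D'$ be division algebras over $k$, each containing a copy of the infinite algebraic field extension $K/k$. Then $D\otimes_kD'^{\op}$ fails the ascending chain condition on left annihilators.
\end{lemma}

\begin{proof}
It suffices to find elements satisfying~\eqref{eq-triangular} in the subring $K\otimes_kK$. Choose finite extensions $K_1\subsetneq K_2\subsetneq\cdots$ of $k$ inside $K$. Take a nonzero linear functional $\tau$ on $K_j$, and let $(b_l)$ and $(b_l')$ be dual bases for the nondegenerate form $(a,b)\mapsto\tau(ab)$. The element $t_j=\sum_lb_l\otimes b_l'$ of $K_j\otimes_kK_j$ is nonzero, and $(a\otimes1-1\otimes a)t_j=0$ for all $a\in K_j$.

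Pick $a_j\in K_{j+1}\setminus K_j$ and set $s_j=a_j\otimes1-1\otimes a_j$. Then $s_it_j=0$ for $i<j$. The elements $a_j\otimes1$ and $1\otimes a_j$ belong to a basis of $K_{j+1}\otimes_kK_{j+1}$ as a free module over $K_j\otimes_kK_j$. Hence $s_jt_j\neq0$.
\end{proof}

The next lemma is well known; see~\cite[Chapter~6]{cohn}. We include the short argument.

\begin{lemma}\label{lemma-ec}
Let $D$ be an existentially closed division ring with prime field $k$. Then $D$ has center $k$ and contains an algebraic closure of $k$.
\end{lemma}

\begin{proof}
Let $a\in D\setminus k$. In the coproduct of $D$ and $k(t)$ over $k$ we have $at\neq ta$. By the amalgamation theorem, the equation $(ax-xa)y=1$ is solvable in an extension of $D$. So it is solvable in $D$, and $a$ is not central.

Write the algebraic closure as a union of finite extensions $k=K_0\subseteq K_1\subseteq\cdots$ with $K_{j+1}=K_j(\alpha_j)$. Suppose $K_j$ has been embedded in $D$. Consider the finite system saying that $x$ commutes with a $k$-basis of $K_j$ and is a root of the minimal polynomial of $\alpha_j$ over $K_j$. It is solvable in an amalgam of $D$ and $K_{j+1}$ over $K_j$, and hence in $D$. A solution extends the embedding to $K_{j+1}$.
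\end{proof}

We also record a simple bound. Suppose $R$ is semiprimary and the right module $J/J^2$ has length at most $\kappa$, where $\kappa$ is infinite. If the images of a set $X\subseteq J$ generate $J/J^2$, then the products of $n$ elements of $X$ generate $J^n/J^{n+1}$. As $J$ is nilpotent, it follows that
\begin{equation}\label{eq-bound}
\text{every semisimple subquotient of $R_R$ has length at most $\kappa$.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{them-2}]
We may assume that $R$ is basic. By Osofsky's lemma and Proposition~\ref{prop-reflexive}, it is enough to show that each composition factor of the bimodule $J/J^2$ is finite dimensional. By Corollary~\ref{cor-system}, such a factor is a term of a simple periodic system $(D_n,V_n)$. By~\eqref{eq-bound}, each $V_n$ has countable dimension.

In case (1) this is a system over $k$. Each $D_m\otimes_kD_n^{\op}$ is simple because $D_m$ has center $k$, so Theorem~\ref{them-systems} applies. Case (2) follows from case (1) by Lemma~\ref{lemma-tower}.

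In case (3), the $D_n$ all have the same characteristic because the $V_n$ are nonzero. So the system is automatically one over their common prime field $k$. The algebraic closure of a prime field has infinite degree. Lemmas~\ref{lemma-ec} and~\ref{lemma-tower} now verify the hypotheses of Theorem~\ref{them-systems}.
\end{proof}

For algebraic division rings, a second diagonal argument excludes uncountable regular dimensions.

\begin{proposition}\label{prop-regular}
Let $U$ be an $(E,F)$-bimodule over $k$, where $E$ is algebraic over $k$. If $\kappa=\dim U$ is an uncountable regular cardinal, then $\dim U^*>\kappa$.
\end{proposition}

\begin{proof}
Suppose $U^*$ has a basis $B$ with $|B|\leq\kappa$. Since $|U^*|=|F|^\kappa>\kappa$, we get $|E|>\kappa$. Since $U$ is a nonzero left $E$-space, $|U|>\kappa$, and therefore $|F|>\kappa$.

Fix a basis $(u_\alpha)_{\alpha<\kappa}$ of $U$ and let $W_\alpha$ be the span of the $u_\beta$ with $\beta<\alpha$. The set $E_\alpha=\{e\in E\mid eW_\alpha\subseteq W_\alpha\}$ is a $k$-subalgebra of $E$. It is a division ring because $E$ is algebraic. Given a finite subset $G\subseteq B$, say with $n$ elements, and ordinals $\alpha_0<\dots<\alpha_{n+1}<\kappa$, put
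$$E'=E_{\alpha_0}\cap\dots\cap E_{\alpha_{n+1}},\qquad Y=\sum_{x\in G}xE' .$$
There are at most $\kappa$ subgroups $Y$ of this form. They cover $U^*$. Indeed, as $\kappa$ is regular and uncountable, any finite subset of $E$ is contained in $E_\alpha$ for an unbounded set of $\alpha<\kappa$.

The groups $Y\cap W_{\alpha_i}^\perp$ form a descending chain of $n+2$ right $E'$-subspaces of $Y$, and $Y$ has dimension at most $n$ over $E'$. So two consecutive ones are equal, say those for $i$ and $i+1$. Put $\alpha(Y)=\alpha_i$. Then an element of $Y$ which vanishes on $W_{\alpha(Y)}$ also vanishes on $u_{\alpha(Y)}$. In other words, for $y\in Y$ the value $y(u_{\alpha(Y)})$ is determined by the restriction of $y$ to $W_{\alpha(Y)}$.

We now define $y\in U^*$ by transfinite recursion. Suppose $y$ is defined on $W_\alpha$. For each $Y$ with $\alpha(Y)=\alpha$, the members of $Y$ which agree with $y$ on $W_\alpha$ take at most one value at $u_\alpha$. Since $|F|>\kappa$, we can choose $y(u_\alpha)$ different from all of these values. The resulting functional $y$ lies in no $Y$, a contradiction.
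\end{proof}

\begin{proof}[Proof of Theorem~\ref{them-3}]
Put $D=R/J$, and let $\kappa$ be the right dimension of $V=J/J^2$. By Osofsky's lemma we need only show that $\kappa$ is finite, so suppose it is infinite. By Proposition~\ref{prop-reflexive} and~\eqref{eq-bound}, we have $\dim V^*\leq\kappa$. Proposition~\ref{prop-regular} shows that $\kappa$ is not an uncountable regular cardinal. It is not singular by hypothesis, so $\kappa=\aleph_0$.

If $D$ is finite dimensional over $k$, then $V^*$ has countable dimension over $k$. This is impossible, since $V^*\cong D^{\mathbb N}$ as a $k$-space. So $D$ is infinite dimensional over its center $k$. By the double centralizer theorem, a maximal subfield of $D$ then has infinite degree over $k$, and it is algebraic over $k$. Also $J$ is countably generated as a right ideal, since it is nilpotent and $\kappa=\aleph_0$. Theorem~\ref{them-2}(2) now says that $R$ is quasi-Frobenius, contradicting that $\kappa$ is infinite.
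\end{proof}

\begin{remark}
By Theorem~\ref{them-1}, what is left of Faith's conjecture is to exclude periodic systems with an infinite dimensional term. Theorem~\ref{them-systems} gives no information when the rings $D_m\otimes_kD_n^{\op}$ satisfy the ascending chain condition on left annihilators, for instance when they are domains. We do not know whether such systems exist.
\end{remark}

\end{document}
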